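\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}
\title[The rank version of Schur's theorem]
{An elementary proof of the rank version of Schur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that the rank of the derived group of a finite group $G$ is
bounded in terms of the rank $r$ of $G/Z(G)$. We give a short proof that
uses neither powerful $p$-groups nor the classification of finite simple
groups. It yields the bound $r+r^2\lceil\log_2(r+1)\rceil$. We then deduce
the corresponding theorem for locally generalized radical groups, with a
bound of the same order of magnitude.
\end{abstract}
\maketitle

By a classical theorem of Schur, a bound on the order of the central
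quotient $G/Z(G)$ of a group $G$ gives a bound on the order of the derived
group $G'$. One may ask which other invariants can take the place of the
order. For finite groups the exponent can, as was shown by Mann
\cite{mann}. This note concerns the rank $r(G)$, that is, the supremum of
the numbers $d(H)$ over the finitely generated subgroups $H$ of $G$, where
$d(H)$ is the least size of a generating set of $H$. An example of
Olshanskii, described in \cite{ks}, shows that for arbitrary groups the
rank version of Schur's theorem is false. Kurdachenko and Shumyatsky
\cite{ks} proved it for finite groups, using the classification of finite
simple groups and the theory of powerful $p$-groups.

The finite case also follows from an earlier theorem of Lubotzky and Mann
\cite[Theorem 4.2.3]{lm}, which bounds the rank of the Schur multiplier of
a finite group in terms of the rank of the group. Makarenko \cite{mak}
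obtained in this way the more general rank version of Baer's theorem. This
is the simplest earlier route known to us, and it does not need the
classification. It does need the theory of powerful $p$-groups: a
$p$-group of rank $r$ has a powerful subgroup of index at most $p^{c(r)}$,
and the rank of a powerful group equals its number of generators. Explicit
bounds and extensions to infinite groups can be found in \cite{bcko,wehr}.

Our purpose is to prove the theorem directly, in the following form.

\begin{theorem}\label{main}
If $G$ is a finite group and $r(G/Z(G))\leq r$, then
$$r(G')\leq r+r^2\lceil\log_2(r+1)\rceil.$$
\end{theorem}

The proof uses only the transfer and the first properties of nilpotent
groups, and it treats all primes alike. Powerful groups are replaced by one
observation. In a finite $p$-group $P$, take a normal subgroup $N\leq P'$
that is maximal subject to needing many generators. If $P/Z(P)$ has rank
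$r$, then $P/\Phi(N)$ turns out to have derived length bounded in terms of
$r$, and for such groups the theorem is easy. The choice of $N$ is
borrowed from the proof that pro-$p$ groups of polynomial subgroup growth
have finite rank (see \cite{lm2} and \cite[Chapter 3]{ddms}). What we
believe to be new is its application to this problem. Bounds of order
$r^2\log r$ were already known for finite groups.

As in \cite{ks}, the finite case leads to a result on infinite groups. One
says that a group is {\it generalized radical} when each factor of some
ascending series of it is locally finite or locally nilpotent, and
{\it locally generalized radical} when this is true of all its finitely
generated subgroups.

\begin{theorem}\label{second}
If $G$ is a locally generalized radical group and $r(G/Z(G))\leq r$, then
$$r(G')\leq 3r+2r^2+3r^2\lceil\log_2(r+1)\rceil.$$
\end{theorem}

This is the second theorem of \cite{ks}, with an explicit bound. Like the
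original proof, ours quotes a structure theorem for generalized radical
groups of finite rank, but we need none of its numerical estimates.

Both theorems are trivial for $r=0$. From now on we fix an integer
$r\geq1$ and put $\ell=\lceil\log_2(r+1)\rceil$, so that $\ell\geq1$ and
$2^\ell\geq r+1$. Rank does not increase on passing to a subgroup or a
quotient, and $r(G)\leq r(K)+r(G/K)$ for $K\unlhd G$. In particular, the
condition $r(G/Z(G))\leq r$ is inherited by all sections of $G$. If $A$ is
a finite abelian group, then $r(A)=d(A)$. We write $G^{(i)}$,
$\gamma_i(G)$ and $Z_i(G)$ for the terms of the derived, lower central and
upper central series. In every group they satisfy
\begin{equation}\label{series}
G^{(i)}\leq\gamma_{2^i}(G)\qquad\text{and}\qquad[\gamma_i(G),Z_i(G)]=1;
\end{equation}
see \cite[5.1.11 and 5.1.12]{rob}.

We begin with a standard calculation, a version of which also appears in
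\cite{ks}.

\begin{lemma}\label{step}
Suppose that $r(G/Z(G))\leq r$, and let $K$ be a normal subgroup of $G$
with $d(G/K)\leq n$. Then $r([K,G]/K')\leq nr$. In particular, if $G/K$ is
cyclic, then $r(G'/K')\leq r$.
\end{lemma}

\begin{proof}
Factoring out $K'$, we may assume that $K$ is abelian. Write
$G=\langle K,x_1,\dots,x_n\rangle$. The map $y\mapsto[y,x_i]$ is an
endomorphism of $K$ that is trivial on $K\cap Z(G)$, so its image $K_i$
has rank at most $r$. Hence $L=K_1\cdots K_n$ has rank at most $nr$.
Conjugation by $x_i$, and therefore also by $x_i^{-1}$, keeps each element
of $K$ in its own coset of $L$. Thus $L\unlhd G$ and $K/L$ is central in
$G/L$, which gives $[K,G]=L$.

If $G/K$ is cyclic, then $G/[K,G]$ is cyclic modulo its center and hence
abelian. So in this case $G'=[K,G]$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{pgroup}
Let $P$ be a finite $p$-group with $r(P/Z(P))\leq r$. Then
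$d(N)\leq\ell r^2$ for every normal subgroup $N$ of $P$ contained in $P'$.
\end{proposition}

\begin{proof}
Suppose not, and choose $N$ maximal subject to
$$N\unlhd P,\qquad N\leq P',\qquad d(N)>\ell r^2.$$
Factoring out the Frattini subgroup $\Phi(N)$ leaves $d(N)$ unchanged and
does not increase $d(M)$ for any $M>N$, so it preserves the maximality of
$N$. We may therefore assume that $N$ is elementary abelian. Put $Z=Z(P)$
and $D=P^{(\ell)}$.

The normal subgroup $NZ/Z$ of the $p$-group $P/Z$ has order at most $p^r$,
so it lies in $Z_r(P/Z)$. Thus $N\leq Z_{r+1}(P)$. By (\ref{series}) we
have $D\leq\gamma_{r+1}(P)$ and $[N,D]=1$.

We claim that $D\leq N$. Otherwise $DN/N$ meets the center of $P/N$
nontrivially, and so there is $x\in D\setminus N$ such that
$M=\langle N,x\rangle$ is normal in $P$. Since $x$ centralizes $N$, the
group $M$ is abelian, whence $d(M)\geq d(N)$. As $N<M\leq P'$, this
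contradicts the choice of $N$.

It follows that $DZ$ is abelian. The derived series of $P/DZ$ has at most
$\ell$ factors, each generated by $r$ elements. Refining it, we obtain a
series
$$DZ=H_0\unlhd H_1\unlhd\dots\unlhd H_m=P$$
with cyclic factors and $m\leq\ell r$. By Lemma \ref{step}, every factor of
$$1=H_0'\unlhd H_1'\unlhd\dots\unlhd H_m'=P'$$
has rank at most $r$. Hence $d(N)\leq r(P')\leq\ell r^2$, a contradiction.
\end{proof}

The passage from $p$-groups to all finite groups is a classical transfer
argument. Podoski and Szegedy \cite{ps} use the same reduction to bound
the order of $G'$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be a prime and $P$ a Sylow $p$-subgroup of $G$, of index $n$ say.
The Sylow $p$-subgroup $A$ of $G'\cap Z(G)$ is a central subgroup of $P$.
Consider the transfer homomorphism $\tau\colon G\to P/P'$. If $z\in A$,
then $tz=zt$ for every coset representative $t$ of $P$ in $G$, and so
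$\tau(z)=z^nP'$ by the definition of $\tau$. On the other hand,
$\tau(z)=1$ because $z\in G'$. Since $n$ is prime to $p$, we get
$z\in P'$.

Thus $A\leq P'$, and Proposition \ref{pgroup} gives $d(A)\leq\ell r^2$.
This holds for every Sylow subgroup of the abelian group $G'\cap Z(G)$, so
\begin{equation}\label{central}
r(G'\cap Z(G))\leq\ell r^2.
\end{equation}
Finally, $G'/(G'\cap Z(G))$ embeds in $G/Z(G)$, and therefore
$r(G')\leq r+\ell r^2$.
\end{proof}

We turn to infinite groups. Any finite subset of $G'$ lies in $H'$ for
some finitely generated $H\leq G$. Hence, in both of the remaining proofs,
we may assume that $G$ is finitely generated. The first of them is a
familiar passage to finite quotients; compare \cite{cls}.

\begin{corollary}\label{local}
Suppose that $r(G/Z(G))\leq r$ and that every finitely generated subgroup
of $G$ is nilpotent-by-finite. Then $r(G')\leq r+\ell r^2$.
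\end{corollary}

\begin{proof}
Assume that $G$ is finitely generated, and hence polycyclic-by-finite.
Then $A=G'\cap Z(G)$ is a finitely generated abelian group, so
$d(A)=d(A/A^p)$ for some prime $p$. Polycyclic groups, and therefore their
finite extensions, are residually finite \cite[5.4.17]{rob}. Consequently
$G/A^p$ has a finite quotient $F$ into which the finite group $A/A^p$ maps
injectively. The image lies in $F'\cap Z(F)$, so (\ref{central}) gives
$r(A)=d(A)\leq\ell r^2$. As before, $r(G'/A)\leq r$.
\end{proof}

Sections of generalized radical groups are generalized radical, and the
periodic ones are locally finite. The structure theorem that we need is
the following special case of \cite[Theorem 2.15]{bcko}; see also
\cite{dkp}.

\begin{lemma}\label{structure}
A generalized radical group of finite rank whose only periodic normal
subgroup is the identity has a nilpotent normal subgroup with
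abelian-by-finite quotient.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{second}]
Assume that $G$ is finitely generated. Then $G$ is generalized radical and
$d(G/Z(G))\leq r$. Let $T/Z(G)$ be the largest periodic normal subgroup of
$G/Z(G)$; it is locally finite. Lemma \ref{structure}, applied to $G/T$,
gives a normal subgroup $L\geq T$ of $G$ such that $L/T$ is nilpotent and
$G/L$ is abelian-by-finite. Consider the normal series
$$1\leq T'\leq[T,G]\leq L'[T,G]\leq[L,G]\leq G'.$$

Its first, third and fifth factors are the derived groups of $T$,
$L/[T,G]$ and $G/[L,G]$. These three groups are central extensions of
$T/Z(G)$, $L/T$ and $G/L$ respectively, so their finitely generated
subgroups are nilpotent-by-finite. By Corollary \ref{local}, each of the
three factors has rank at most $r+\ell r^2$.

The second factor is $[T,G]/T'$, and the fourth is a quotient of
$[L,G]/L'$. Since $G/T$ and $G/L$ are generated by $r$ elements, Lemma
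\ref{step} shows that both factors have rank at most $r^2$. Adding the
five estimates, we obtain $r(G')\leq3(r+\ell r^2)+2r^2$.
\end{proof}

\end{document}
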